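# Exact and optimal metrics for the PT symmetric generalized quantum nonlinear oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the $\mathcal{PT}$ symmetric generalization, due to Midya and Roy, of the nonlinear oscillator with mass $(1+\lambda x^2)^{-1}$. For both signs of $\lambda$ and all real couplings we decide whether the Hamiltonian is similar to a self-adjoint operator. Whenever it is, we obtain a bounded metric and a $\mathcal C$ operator in closed form. The metric is a ratio of Gamma functions of the velocity operator, corrected in part of the parameter range by a term of finite rank. For $\lambda<0$ it has the least possible condition number. For $\lambda>0$ it covers the continuous spectrum and is optimal modulo compact operators.

## 1. Introduction

Position dependent mass Schrödinger equations (PDMSE) arise for graded semiconductors and for motion in curved space, and their solvable cases have attracted steady attention. One of the best known comes from the Mathews–Lakshmanan equation [1]

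$$(1+\lambda x^2)\ddot x-\lambda x\dot x^2+\omega^2x=0 .$$

The corresponding quantum Hamiltonian has the form [2]

$$H=-(1+\lambda x^2)\frac{d^2}{dx^2}-\lambda x\frac{d}{dx}+V(x). \tag{1}$$

It acts in $L^2(d\mu)$, $d\mu=(1+\lambda x^2)^{-1/2}dx$, on the region $1+\lambda x^2>0$.

Midya and Roy [3] constructed shape invariant potentials for this mass, together with complex versions having real energies. Rational and quasi exactly solvable extensions followed [4]. Up to a constant, the complex generalized oscillator of [3] is

$$V(x)=\frac{-V_1+iV_2\sqrt{|\lambda|}\,x}{1+\lambda x^2},\qquad V_1,V_2\in\mathbb R . \tag{2}$$

We choose units with $|\lambda|=1$. In the first and fifth entries of Table 2 of [3],

$$\begin{aligned}V_1&=B^2+A^2+A,& V_2&=B(2A+1)&&(\lambda>0),\\ V_1&=B^2-A^2+A,& V_2&=-B(2A-1)&&(\lambda<0).\end{aligned} \tag{3}$$

General $\lambda$ is recovered by dividing $A$ and $B$ by $\sqrt{|\lambda|}$.

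Real energies alone do not define a quantum theory. One needs a *metric* [5], that is, a bounded positive operator $\Theta$ with bounded inverse such that $\Theta H\Theta^{-1}=H^\dagger$. Equivalently, $\Theta=\Omega^\dagger\Omega$ with $h=\Omega H\Omega^{-1}$ self-adjoint. If moreover $(\mathcal P\Theta)^2=1$, where $\mathcal P$ is parity, then $\mathcal C=\mathcal P\Theta$ is called a $\mathcal C$ operator. The least condition number

$$\chi=\inf_\Omega\|\Omega\|\,\|\Omega^{-1}\|$$

measures how far $H$ is from being Hermitian. For a bounded Borel function $f$, the operator $f(H)=\Omega^{-1}f(h)\Omega$ does not depend on $\Omega$, so that

$$\|f(H)\|\le\chi\sup|f| . \tag{4}$$

No metric exists for the imaginary cubic oscillator or for the harmonic oscillator with an imaginary shift [6]. Bounded metrics are known in closed form for the free particle with complex Robin boundary conditions [7].

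A change of coordinate turns (1), (2) into the Scarf I model for $\lambda<0$ and the Scarf II model for $\lambda>0$. The closest earlier work is that of Roychoudhury and Roy [8], who obtained the kernel of $\mathcal C$ for Scarf I and discussed completeness. For Scarf II the eigenvalues and spectral singularities [9], the pseudo-norms [10] and the scattering amplitudes [11] are known. Dereziński and Karimi [12] have computed the spectra and resolvents of both families. The general theory of spectral operators [13] relates similarity to the absence of spectral singularities, but gives no closed formula. Metrics for scattering potentials have been studied perturbatively [14]. We know of no earlier closed form bounded metric for Scarf II, and of no determination of $\chi$ for either model.

In this paper we prove the following.

**(I)** For $\lambda<0$ and $A>-\frac12$, the function (8) of the velocity operator is a metric with the least condition number. For $A\ge\frac12$, a range which reaches every pair $(V_1,V_2)$,

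$$\chi=\sup_t\|e^{-itH}\|=e^{\pi|B|}.$$

**(II)** For $\lambda>0$ a metric exists exactly under the condition (15), and it is then given by (19) and (21). In the notation (3) with $A\ge0$, a metric exists unless both $|B|\ge\frac12$ and $A+\frac12-|B|\in\mathbb Z$.

**(III)** The metric in (II) is always optimal modulo compact operators. It is exactly optimal when there are no bound states. For fixed $0<|B|<\frac12$ and $A\to\infty$ it is optimal up to a bounded factor, and $\chi$ is of order $A^{|B|}$.

The paper is arranged as follows. Section 2 introduces the velocity operator, and section 3 treats $\lambda<0$. Section 4 constructs the metric for $\lambda>0$, and section 5 proves optimality and non-existence. Section 6 contains a discussion.

## 2. The velocity operator for the mass $m(x)=(1+\lambda x^2)^{-1}$

The operator

$$K=\frac i2[H,x]=-i\Big[(1+\lambda x^2)\frac d{dx}+\frac\lambda2x\Big]$$

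is half the velocity and does not depend on $V$. We put

$$dy=\frac{dx}{1+\lambda x^2},\qquad u(y)=(1+\lambda x^2)^{1/4}\psi(x). \tag{5}$$

This map is unitary from $L^2(d\mu)$ onto $L^2(dy)$, and it gives $K=-i\,d/dy$. For $\lambda=-1$ we have $x=\tanh y$ with $y\in\mathbb R$. For $\lambda=1$ we have $x=\tan y$ with $|y|<\pi/2$, so that $K$ needs a boundary condition.

The motivation for this variable is that $x$ is a sinusoidal coordinate in the sense of [15]. Thus $K$ connects only neighbouring levels and anticommutes with $(-1)^n$. It also anticommutes with $\mathcal P$, which suggests that $\mathcal{PC}$ is a function of $K$. The proofs below do not rely on this remark.

## 3. Exact metric for $\lambda<0$

Let $A>-\frac12$ and $\alpha=A-\frac12-iB$. Since $\alpha^2=\frac14-V_1+iV_2$, every pair of couplings occurs with $A\ge\frac12$. The solutions of the PDMSE are [3]

$$\psi_n=(1-x)^{\frac{A-iB}2}(1+x)^{\frac{A+iB}2}P_n^{(\alpha,\bar\alpha)}(x),\qquad E_n=(n+A)^2,\qquad n\ge0 .$$

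The $E_n$ are distinct and the Jacobi polynomials have exact degree $n$. The Rodrigues formula and integration by parts, valid for $\operatorname{Re}\alpha>-1$, give

$$\int\psi_n\psi_m\,d\mu=0\qquad(n\ne m), \tag{6}$$

with no complex conjugation. We define $H$ as the closure of (1) on the span of the $\psi_n$. Closability follows from Step 2.

**Step 1: Fourier transform.** Put $\tau=\frac A2+\frac14>0$. By (5), $u_0=e^{iBy}\operatorname{sech}^{2\tau}y$, and

$$K(u_0x^n)=u_0\big[i(2\tau+n)x^{n+1}+Bx^n-inx^{n-1}\big].$$

Hence $u_n=Q_n(K)u_0$ for a polynomial $Q_n$ of exact degree $n$. By the beta integral, the Fourier transform of $u_0$ is a positive multiple of

$$F(k)=\big|\Gamma\big(\tau+\tfrac i2(k-B)\big)\big|^2 .$$

After normalization we therefore have $\hat u_n(k)=F(k)Q_n(k)$. This use of the Fourier transform on Jacobi polynomials is taken from Koelink [16].

**Step 2: the metric.** By Parseval's identity, (6) becomes

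$$\int Q_n(k)Q_m(-k)\,w(k)\,dk=0,\qquad w(k)=F(k)F(-k). \tag{7}$$

The weight $w$ is positive and even. The $Q_m(-k)$ with $m<n$ span all polynomials of degree below $n$. So we may normalize $\psi_n$ to make $Q_n$ the real orthonormal polynomial for $w$, and then $Q_n(-k)=(-1)^nQ_n(k)$. As $w$ decays exponentially, the functions $\phi_n=\sqrt w\,Q_n$ form an orthonormal basis of $L^2(dk)$.

Now define

$$G(k)=\frac{F(-k)}{F(k)}=\left|\frac{\Gamma\big(\tau+\frac i2(k+B)\big)}{\Gamma\big(\tau+\frac i2(k-B)\big)}\right|^2 . \tag{8}$$

This function is continuous and positive, and $G(k)G(-k)=1$. Stirling's formula gives $G(k)\to e^{\mp\pi B}$ as $k\to\pm\infty$. Hence $G=G(K)$ is bounded and has a bounded inverse.

By construction $G^{1/2}\hat u_n=\phi_n$. Thus the $\psi_n$ form a Riesz basis, and $h=G^{1/2}HG^{-1/2}$ is the self-adjoint operator with $h\phi_n=E_n\phi_n$. So $G$ is a metric.

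Any closed realization of (1) which has the eigenfunctions $\psi_n$ and a non-empty resolvent set coincides with $H$. Indeed it extends $H$, and the two operators share a resolvent point.

**Step 3: optimality.** Parity acts as $k\to-k$, so

$$\mathcal PG\,\hat u_n=F(k)Q_n(-k)=(-1)^n\hat u_n .$$

Therefore $\mathcal C=\mathcal PG$ is a $\mathcal C$ operator and is a function of $H$ of modulus one. By (4), $\chi\ge\|\mathcal C\|=\sup G$. The choice $\Omega=G^{1/2}$ attains this value, because $\inf G=1/\sup G$. Hence

$$\chi=\sup_kG(k). \tag{9}$$

For $A\ge\frac12$ we have $\tau\ge\frac12$, and the product formula for $\Gamma$ gives

$$\Big|\frac d{dt}\log|\Gamma(\tau+it)|^2\Big|=\sum_{j\ge0}\frac{2|t|}{(\tau+j)^2+t^2}\le\pi\tanh\pi|t|<\pi .$$

Thus $|\log G|\le\pi|B|$. Together with the limits at $\pm\infty$ this yields

$$\chi=e^{\pi|B|}. \tag{10}$$

### 3.1 Relation with continuous Hahn polynomials, Hermitian Hamiltonian, time evolution

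The weight $w$ is the continuous Hahn weight in the variable $k/2$, with parameters $\tau\pm iB/2$ and their conjugates [17]. Put $D(k)=(\tau+ik/2)^2+B^2/4$. The difference equation of these polynomials gives $h$ explicitly. For every polynomial $f$,

$$w^{-1/2}(h-A^2)w^{1/2}f=D(-k)\big[f(k+2i)-f(k)\big]+D(k)\big[f(k-2i)-f(k)\big]. \tag{11}$$

Their recurrence relation [17] reads $k\phi_n=\beta_{n+1}\phi_{n+1}+\beta_n\phi_{n-1}$ with $\beta_n/n\to\frac12$. We use it to show that the evolution attains the bound (10).

Fix $M\ge2$, let $t\to0$, and put

$$N=\Big\lfloor\frac{\pi}{2|t|}\Big\rfloor,\qquad f_\pm=M^{-1/2}\sum_{j=0}^{M-1}(\pm1)^j\phi_{N+j}.$$

Since $|t|(E_{N+j}-E_N)\to\pi j$, we have $e^{-ith}f_\pm=e^{-itE_N}f_\mp+o(1)$.

The recurrence gives $\|(k/N\mp1)f_\pm\|^2\to1/M$. So the mass of $f_\pm$ outside the region $\pm k>N/2$ is at most $4/M+o(1)$, and

$$\|G^{-1/2}f_\pm\|^2=e^{\pm\pi B}+O(1/M)+o(1).$$

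Up to a phase and $o(1)$, the operator $e^{-itH}$ exchanges the two vectors $G^{-1/2}f_\pm$. Letting $M\to\infty$ and using (4) and (10), we obtain

$$\lim_{t\to0}\|e^{-itH}\|=\sup_t\|e^{-itH}\|=e^{\pi|B|}\qquad(A\ge\tfrac12).$$

This proves (I).

## 4. Exact metric for $\lambda>0$

With $x=\sinh z$, the Hamiltonian becomes $H=-d^2/dz^2+V$ on the Sobolev space $W^{2,2}(\mathbb R)$, with $V=O(e^{-|z|})$. Its adjoint is $H^\dagger=\bar H=\mathcal PH\mathcal P$. The case $V_2=0$ is self-adjoint, and by reflection we may assume $V_2>0$. Put

$$p=\tfrac12\sqrt{V_1+\tfrac14+V_2},\qquad q=\tfrac12\sqrt{V_1+\tfrac14-V_2},\qquad a=p+q,\qquad b=p-q .$$

Each root is taken non-negative or positive imaginary. For (3), $a$ and $b$ are the larger and the smaller of $|A+\frac12|$ and $|B|$. We also need the real numbers

$$c=\cos\pi a\cos\pi b,\qquad s=\sin\pi a\sin\pi b,$$

which satisfy $\cos2\pi p=c-s$ and $\cos2\pi q=c+s$.

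The transmission and reflection amplitudes [11], rederived in Appendix I, are

$$T(k)=\frac{\prod_\pm\Gamma(\frac12\pm a-ik)\,\Gamma(\frac12\pm b-ik)}{\Gamma(-ik)\Gamma(1-ik)\Gamma(\frac12-ik)^2},\qquad R_\pm=-iT\Big(\frac c{\sinh\pi k}\pm\frac s{\cosh\pi k}\Big). \tag{12}$$

Because $V$ decays exponentially, there are no eigenvalues in $[0,\infty)$. The eigenvalues are $E=-\kappa^2$, where $\operatorname{Re}\kappa>0$ and $i\kappa$ is a pole of $T$. They form two finite series [9],

$$\kappa=p\pm q-\tfrac12-j,\qquad \psi=(1+ix)^{\frac14-p}(1-ix)^{\frac14\mp q}P_j^{(-2p,\mp2q)}(-ix),\qquad j=0,1,\dots \tag{13}$$

Every eigenspace is one-dimensional.

The Jost solutions $f_\pm\sim e^{\mp\kappa z}$ have Wronskian $2\kappa/T(i\kappa)$. At a zero, its $\kappa$-derivative equals $2\kappa\int f_+f_-\,dz$. Hence $\int\psi^2dz=0$ exactly when the pole of $T$ is multiple.

Suppose $E$ is real and $X$ is bounded and invertible with $XHX^{-1}=H^\dagger$. Then $X\psi$ is a non-zero multiple of $\bar\psi$, so

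$$\langle\psi,X\psi\rangle\ne0\iff\text{the pole of }T\text{ is simple}. \tag{14}$$

We shall show that **a metric exists if and only if**

$$\big(q^2<0\ \text{ and }\ p^2<\tfrac14\big)\qquad\text{or}\qquad\big(q^2\ge0\ \text{ and }\ [\,b<\tfrac12\ \text{ or }\ a-b\notin\mathbb Z\,]\big). \tag{15}$$

In the rest of this section we assume (15). All eigenvalues are then real and all the corresponding poles are simple.

Moreover $1+|c|>|s|$. In the first alternative this holds because $\cos2\pi q>1$ and $\cos2\pi p>-1$, which also give $c>0$. In the second it could fail only if $a$ and $b$ were both half-odd integers, which (15) excludes.

Let $\epsilon=\operatorname{sgn}c$, with either sign allowed if $c=0$, and define

$$\rho=\Big(\frac{\epsilon+\cos2\pi q}{\epsilon+\cos2\pi p}\Big)^{1/2},\qquad \Sigma=\max(\rho,\rho^{-1})=\Big(\frac{1+|c|+|s|}{1+|c|-|s|}\Big)^{1/2}. \tag{16}$$

Both are finite and positive.

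**Step 1: tridiagonal form.** Under (5) the Hamiltonian becomes

$$H=-\frac d{dy}\cos^2y\,\frac d{dy}+\big(\tfrac34-V_1\big)\cos^2y-\tfrac14+\tfrac i2V_2\sin2y .$$

We give $K$ periodic boundary conditions if $\epsilon=1$ and antiperiodic ones if $\epsilon=-1$. Its orthonormal eigenbasis is $e_n=\pi^{-1/2}e^{2iny}$, $n\in L$, where $L=\mathbb Z$ or $L=\mathbb Z+\frac12$ respectively. Direct substitution gives

$$He_n=\big[(n+\tfrac12)^2-q^2\big]e_{n+1}+d_ne_n+\big[(n-\tfrac12)^2-p^2\big]e_{n-1},\qquad d_n=2n^2+\tfrac14-p^2-q^2 . \tag{17}$$

For $H^\dagger$ one exchanges $p$ and $q$.

The span of the $e_n$ is a core for both operators. Indeed, in the variable $z$ each $e_n$ is smooth and decays exponentially together with its derivatives, so it lies in the domain. A function in $C_0^\infty(\mathbb R)$ has rapidly decreasing coefficients in this basis, while $\|He_n\|=O(n^2)$. Its expansion therefore converges in the graph norm, and $C_0^\infty(\mathbb R)$ is itself a core.

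**Step 2: a diagonal intertwiner.** As is usual for tridiagonal matrices [18], we try $Ge_n=g_ne_n$. By (17), $GH=H^\dagger G$ holds on the core if

$$\frac{g_{n+1}}{g_n}=\frac{(n+\frac12)^2-p^2}{(n+\frac12)^2-q^2}. \tag{18}$$

We take the solution

$$g_n=\frac1\rho\,\frac{\Gamma(n+\frac12+p)\,\Gamma(n+\frac12-p)}{\Gamma(n+\frac12+q)\,\Gamma(n+\frac12-q)} . \tag{19}$$

Since $\cos2\pi n=\epsilon$ on $L$, and neither $\cos2\pi p$ nor $\cos2\pi q$ equals $-\epsilon$, no argument in (19) is an integer. So $g_n$ is finite, real and non-zero. The reflection formula and Stirling's formula give

$$g_ng_{-n}=1,\qquad g_n\to\rho^{\mp1}\quad(n\to\pm\infty). \tag{20}$$

Thus $G$ is self-adjoint, bounded and boundedly invertible, with a finite number $\nu$ of negative eigenvalues. It maps the core onto itself, so $GHG^{-1}=H^\dagger$. As $\mathcal Pe_n=e_{-n}$, the operator $\mathcal PG$ is an involution commuting with $H$.

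**Step 3: positivity.** We distinguish three cases.

**Case 1:** $q^2<0$ and $p^2<\frac14$. Here $L=\mathbb Z$ and all the ratios (18) lie in $(0,1)$. Hence $G>0$, and $\Theta=G$ is a metric.

**Case 2:** $q^2\ge0$ and $b<\frac12$. Now $c$ has the sign of $\cos\pi a$, so there is $n_*\in L$ with $|a-2n_*|\le\frac12$. It follows that

$$n_*-\tfrac12<q<p<n_*+\tfrac12 .$$

Hence all the ratios (18) are positive, and again $\Theta=G$ is a metric.

In both cases $h=G^{1/2}HG^{-1/2}$ is the self-adjoint Jacobi matrix with diagonal entries $d_n$ and off-diagonal entries

$$\pm\sqrt{\big[(n+\tfrac12)^2-p^2\big]\big[(n+\tfrac12)^2-q^2\big]},$$

the sign being that of $(n+\frac12)^2-q^2$.

**Case 3:** $q^2\ge0$, $b\ge\frac12$ and $a-b\notin\mathbb Z$. The form $[\psi,\phi]=\langle\psi,G\phi\rangle$ defines a Pontryagin space with $\nu$ negative squares, in which $H$ is self-adjoint. By Pontryagin's theorem [19], such an operator has a $\nu$-dimensional invariant subspace, contained in its domain, on which the form is non-positive.

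A Jordan chain $(H-E)\phi=\psi$ would give $\int\psi^2dz=0$, which is impossible. The subspace is therefore spanned by $\nu$ of the eigenfunctions (13), say $\psi_1,\dots,\psi_\nu$. They are mutually orthogonal for the form, and $[\psi_j,\psi_j]<0$ by (14). No other eigenfunction has negative norm, since there are only $\nu$ negative squares. Put

$$\Theta=G(1-2\Pi),\qquad \Pi=\sum_{j=1}^{\nu}\psi_j\,\frac{[\psi_j,\,\cdot\,]}{[\psi_j,\psi_j]} . \tag{21}$$

The form is non-negative on $\ker\Pi$, for otherwise there would be $\nu+1$ negative squares. Hence

$$\langle\psi,\Theta\psi\rangle=\big[(1-\Pi)\psi,(1-\Pi)\psi\big]-\big[\Pi\psi,\Pi\psi\big]\ge0 .$$

Also $\Theta$ has the bounded inverse $(1-2\Pi)G^{-1}$. Since $\Pi$ is a sum of Riesz projections of $H$, it commutes with $H$ and with $\mathcal PG$. So $\Theta$ is a metric.

In all three cases $\mathcal C=\mathcal P\Theta$ satisfies $\mathcal C^2=1$, which gives $\chi\le\|\Theta\|$. By (20) the essential spectrum of $\Theta$ is $\{\Sigma^{-1},\Sigma\}$.

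## 5. Optimality and non-existence for $\lambda>0$

Let $S(k)$ be the scattering matrix, formed from the amplitudes (12). For any metric $\Theta'$, let $r(\Theta')$ be the ratio of the largest to the smallest point of its essential spectrum. We claim that, for arbitrary couplings,

$$r(\Theta')\ge\sup_{k>0}\|S(k)\|^2,\qquad \sup_t\|e^{-itH}\|\ge\sup_{k>0}\|S(k)\| . \tag{22}$$

This makes quantitative the observation [14] that non-unitary scattering affects the metric at large distances.

Fix $v\in\mathbb C^2$ and $f\in C_0^\infty(0,\infty)$ supported away from the poles of $T$. Let $\psi_k$ be the solution with incoming amplitudes $v$. On the half lines $\pm z>0$, uniformly on the support of $f$,

$$\psi_k=v_\pm e^{-ik|z|}+(S(k)v)_\pm e^{ik|z|}+O(e^{-|z|}).$$

The packet $\Psi(t)=\int f(k)e^{-itk^2}\psi_k\,dk$ lies in the domain of $H$ and solves $i\dot\Psi=H\Psi$.

By the Riemann–Lebesgue lemma the remainder contributes $o(1)$ in norm as $|t|\to\infty$. The other two terms are free packets in the variable $|z|$. By non-stationary phase the first disappears as $t\to+\infty$ and the second as $t\to-\infty$. Hence $\Psi(t)\to0$ weakly, and Plancherel's theorem gives

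$$\lim_{t\to-\infty}\|\Psi\|^2=2\pi\int|f|^2|v|^2dk,\qquad \lim_{t\to+\infty}\|\Psi\|^2=2\pi\int|f|^2|Sv|^2dk .$$

The quantity $\langle\Psi,\Theta'\Psi\rangle$ is conserved. Because of the weak convergence, it is at most the first limit times the top of the essential spectrum. It is also at least the second limit times the bottom. Concentrating $f$ at one point and maximizing over $v$ proves both parts of (22).

Next we compute $\|S\|$. Put $\xi=c/\sinh\pi k$ and $\zeta=s/\cosh\pi k$. The set $\{\pm a,\pm b\}$ is invariant under complex conjugation, so the reflection formula gives

$$|T|^{-2}=\frac{(\sinh^2\pi k+\cos^2\pi a)(\sinh^2\pi k+\cos^2\pi b)}{\sinh^2\pi k\,\cosh^2\pi k}=1+\xi^2-\zeta^2 . \tag{23}$$

It follows that $|\det S|=1$ and $\operatorname{tr}S^\dagger S=2+4\zeta^2|T|^2$. Therefore

$$\big(\|S\|-\|S\|^{-1}\big)^2=\frac{4s^2}{\sinh^2\pi k+c^2/\sinh^2\pi k+1+c^2-s^2}.$$

The infimum of the denominator is $(1+|c|)^2-s^2$. Comparing with (16), we find under (15) that

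$$\sup_{k>0}\|S(k)\|=\Sigma . \tag{24}$$

Thus every metric has $r(\Theta')\ge\Sigma^2$, while the metric of section 4 has $r(\Theta)=\Sigma^2$. This is what we mean by optimality modulo compact operators. In particular $\chi\ge\Sigma$.

### 5.1 Couplings without a metric

If (15) fails, one of the following occurs.

**Case 1:** $q^2<0$ and $p>\frac12$. By (13) there is a non-real eigenvalue.

**Case 2:** $q^2<0$ and $p=\frac12$. Then $T$ has a pole at $k=|q|$, and the right-hand sides of (22) are infinite.

**Case 3:** $q^2\ge0$, $b>\frac12$ and $a-b\in\mathbb Z$. The pole at $\kappa=b-\frac12$ is double. By (14) no positive $X$ exists.

**Case 4:** $q^2\ge0$, $b=\frac12$ and $a-b\in\mathbb Z$. Here $c=0$ and $|s|=1$, so (23) gives $|T|=\coth\pi k$. This is unbounded, and (22) applies again.

No metric exists in any of these cases, although the spectrum is real in the last three. This completes the proof of (II).

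### 5.2 The least condition number

Suppose that (15) holds and there are no bound states. Then we are in Case 1 of section 4, or in its Case 2 with $a\le\frac12$, where we take $L=\mathbb Z$ and $n_*=0$. The sequence $g_n$ is monotone, so $\|G\|=\Sigma$. By (4), (22) and (24),

$$\chi=\sup_t\|e^{-itH}\|=\Sigma . \tag{25}$$

In the rest of Case 2 of section 4, (18) shows that $g_n$ increases for $-n_*\le n\le n_*$ and decreases elsewhere. Hence

$$\|G\|=\max(\rho,g_{n_*}),$$

and (25) remains true whenever $g_{n_*}\le\Sigma$.

An example is the well with $A=1$ and $b=|B|<\frac12$. With $\epsilon=-1$ we get $n_*=\frac12$ and $g_{1/2}=(3+2b)/(3-2b)$. This is at most $\Sigma=\tan(\frac\pi4+\frac{\pi b}2)$, because $\tan(\pi b/2)\ge2b/3$. So $\chi=\tan(\frac\pi4+\frac{\pi|B|}2)$.

Finally fix $0<b<\frac12$ and let $a\to\infty$. All constants below depend only on $b$.

*Upper bound.* By (16), $\rho$ stays between two positive constants. The numbers $n_*+\frac12-p$ and $n_*+\frac12-q$ stay in $[\frac14-\frac b2,\frac34+\frac b2]\subset(0,1)$. So (19) and Stirling's formula give $g_{n_*}\asymp a^b$, and likewise $g_{n_*-2}\asymp a^b$. Hence $\chi\le\|G\|\asymp a^b$.

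*Lower bound.* Take $n=n_*-2$, so that $\frac a2-n\in[\frac74,\frac94]$. For large $a$ we then have $d_n\le-3a$ and $\|he_n\|=O(a)$. Let $\Pi_0$ be the spectral projection of $h$ for $(-\infty,0)$. Then

$$3a\le-\langle e_n,he_n\rangle\le-\langle\Pi_0e_n,he_n\rangle\le\|\Pi_0e_n\|\,\|he_n\| ,$$

so $\|\Pi_0e_n\|$ is bounded below.

The negative spectrum consists of simple eigenvalues, and $\mathcal C=\pm1$ on each eigenfunction. Thus $Y=\mathcal C\,G^{-1/2}\Pi_0G^{1/2}$ is a function of $H$ bounded by one. By (4),

$$\chi\ge\langle e_n,\mathcal PYe_n\rangle=g_n\|\Pi_0e_n\|^2\ge\text{const}\cdot a^b .$$

Hence $\chi\asymp\|G\|\asymp a^b$, which completes (III).

## 6. Discussion

We have determined, for all couplings, when the $\mathcal{PT}$ symmetric generalized oscillator is equivalent to a Hermitian system, and we have given the equivalence explicitly. The results are collected in Table 1.

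The nonlinearity is what keeps the metric bounded. Restore the units for $\lambda<0$, put $A=\omega/\sqrt{|\lambda|}$, and let $\lambda\to0$ at fixed $B$. The potential of [3] tends to $(\omega x-iB)^2-\omega$, and (8) tends pointwise to the unbounded multiplier $e^{-2Bk/\omega}$. Correspondingly $\chi=\exp(\pi|B|/\sqrt{|\lambda|})$ diverges, in agreement with [6].

The second and third potentials in Table 2 of [3] tend to non-real constants at infinity. Their essential spectrum is therefore non-real and they have no metric. The fourth and sixth potentials are not treated here. The exact value of $\chi$ for a general well with $\lambda>0$ and bound states also remains open.

**Table 1.** Metrics and least condition numbers for $|\lambda|=1$.

| Sign | Couplings | Metric | $\chi$ |
|---|---|---|---|
| $\lambda<0$ | $A\ge\frac12$ | (8) | $e^{\pi\lvert B\rvert}$ |
| $\lambda<0$ | $-\frac12<A<\frac12$ | (8) | $\sup G$ |
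| $\lambda>0$ | (15) holds, no bound states | (19) | $\Sigma$ |
| $\lambda>0$ | $q^2\ge0$, $b<\frac12<a$ | (19) | at least $\Sigma$; of order $a^b$ as $a\to\infty$ |
| $\lambda>0$ | $q^2\ge0$, $b\ge\frac12$, $a-b\notin\mathbb Z$ | (21) | between $\Sigma$ and $\lVert\Theta\rVert$ |
| $\lambda>0$ | (15) fails | none | $\infty$ |

## Appendix I

We derive (12). Put $\eta=(1+ix)/2$. For $\lambda=1$ the equation $H\psi=k^2\psi$ has exponents $\frac14\pm p$ at $\eta=0$, $\frac14\pm q$ at $\eta=1$, and $\pm ik$ at infinity. One solution is

$$\varphi_p=\frac{\eta^{\frac14+p}(1-\eta)^{\frac14+q}}{\Gamma(1+2p)}\,{}_2F_1\big(\tfrac12+a+ik,\tfrac12+a-ik;1+2p;\eta\big).$$

A second solution $\varphi_{-p}$ results from $p\to-p$, that is, $(a,b)\to(-b,-a)$. The connection formula at infinity gives, as $z\to\pm\infty$,

$$\varphi_p\sim\sum_{\sigma=ik,-ik}\frac{4^{-\sigma}\,\Gamma(2\sigma)}{\Gamma(\frac12+a+\sigma)\Gamma(\frac12+b+\sigma)}\,e^{\pm i\pi(\frac14+p-\frac\sigma2)}e^{\sigma|z|}.$$

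For $\varphi_{\pm p}$, let $r_\pm$ be the displayed fraction at $\sigma=ik$ divided by its value at $\sigma=-ik$. By the reflection formula,

$$r_\pm=\frac{\Delta}{2\pi^2}\big[\cos2\pi q+\cos2\pi(p\pm ik)\big],\qquad \Delta=4^{-2ik}\frac{\Gamma(2ik)}{\Gamma(-2ik)}\prod_\pm\Gamma(\tfrac12\pm a-ik)\Gamma(\tfrac12\pm b-ik).$$

The combination with no wave incoming from the right has

$$T=\frac{r_--r_+}{2\sin2\pi p}=\frac{i\Delta\sinh2\pi k}{2\pi^2},$$

$$R=\frac{ie^{-\pi k}\big(e^{-2\pi ip}r_+-e^{2\pi ip}r_-\big)}{2\sin2\pi p}=-iT\,\frac{e^{\pi k}\cos2\pi p+e^{-\pi k}\cos2\pi q}{\sinh2\pi k}.$$

With the duplication formula these become $T$ and $R_-$ of (12). Reversing the direction of incidence exchanges $p$ and $q$ and gives $R_+$. The values $2p\in\mathbb Z$ follow by continuity of the Jost solutions in the couplings.
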